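\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\N{\mathbb{N}}
\newcommand\Can{\mathcal{C}}
\newcommand\zfc{\mathsf{ZFC}}
\newcommand\atr{\mathsf{ATR}_0}
\newcommand\aca{\mathsf{ACA}_0}
\newcommand\HYP{\mathrm{HYP}}
\newcommand\Fin{\mathrm{Fin}}
\newcommand\pred{\mathrm{pred}}
\newcommand\inp{\mathrm{in}}
\newcommand\cat{{}^{\smallfrown}}
\newcommand\res{{\upharpoonright}}
\newcommand\PI{\boldsymbol\Pi}
\newcommand\SIGMA{\boldsymbol\Sigma}
\numberwithin{equation}{section}

\begin{document}
\title[The Friedman--Stanley Theorem in Second-Order Arithmetic]{The Friedman--Stanley Theorem in\\ Second-Order Arithmetic}
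\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03B30, 03E15 (primary), 03D60 (secondary)}
\keywords{reverse mathematics, Borel equivalence relation, Friedman--Stanley jump, Borel diagonalization, universally measurable function}

\begin{abstract}
The Friedman--Stanley jump theorem for Borel equivalence relations, whose known proofs use uncountably many iterations of the power set, is shown to be provable in $\atr$. The same holds for Harrington's unboundedness theorem. The proof extends the jump theorem to universally measurable reductions, for which Friedman's diagonalization theorem is false.
\end{abstract}
\maketitle

\section{Introduction}\label{SectIntro}
Let $E$ be an equivalence relation on a Polish space $X$. Its \textit{jump} is the relation $E^+$ on $X^\N$ given by
\[u \mathrel{E^+} v \leftrightarrow \big\{[u_n]_E : n\in\N\big\} = \big\{[v_n]_E : n\in\N\big\}.\]
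A \textit{reduction} of an equivalence relation $F$ to $E$ is a map $f$ such that $u\mathrel{F}v\leftrightarrow f(u)\mathrel{E}f(v)$. Friedman and Stanley \cite{FS89} proved that if $E$ is Borel and has at least two classes, then there is no Borel reduction of $E^+$ to $E$. This is the form that Cantor's theorem takes for Borel quotients, and it is one of the basic results on Borel reducibility. We ask how much set theory its proof requires.

The statement belongs to second-order arithmetic, but its proofs have gone far beyond that theory. Friedman and Stanley derived it from Friedman's \textit{Borel diagonalization theorem} \cite{Fr81}: if $E$ is Borel and a Borel map $f\colon X^\N\to X$ sends $E^+$-equivalent sequences to $E$-equivalent points, then $f(u)\mathrel{E}u_n$ for some $u$ and $n$. Friedman showed that the diagonalization theorem, like Borel determinacy, needs uncountably many iterations of the power set operation. In particular, it is unprovable in Zermelo set theory.

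The other standard proofs of the jump theorem ultimately compare the sizes of iterated power sets of $\N$. They go through a theorem of Harrington discussed below (see Hjorth \cite{Hj98}), the potential Borel classes computed by Hjorth, Kechris, and Louveau \cite{HKL98}, or the pinned cardinals of Larson and Zapletal \cite{LZ20}. Louveau \cite{Lo94} gave an elementary proof that there is no largest Borel equivalence relation, but did so by introducing a different jump. More recently, Shani separated the iterated jumps of equality by means of symmetric models \cite{Sh21}, and developed a Baire category analysis of the first $\omega$ of them \cite{Sh24}. His arguments concern relations which are classifiable by countable structures.

To our knowledge, it has remained open whether the jump theorem shares the strength of the diagonalization theorem, and even whether it is provable in Zermelo set theory. We show that no power sets are needed. Arithmetical Transfinite Recursion ($\atr$), the usual base theory for Borel sets in Reverse Mathematics, is enough.

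\begin{theorem}\label{TheoremJump}
The following is provable in $\atr$. If $E$ is a Borel equivalence relation with at least two classes, then $E^+$ is not Borel reducible to $E$.
\end{theorem}

Thus the jump theorem stands to Borel diagonalization much as Borel Wadge determinacy, which Louveau and Saint Raymond \cite{LSR88} proved in second-order arithmetic, stands to Borel determinacy. There is little room to lower $\atr$: it is needed to evaluate Borel codes at all, and if one admits only codes which can be evaluated, then the jump theorem fails in a model of $\SIGMA^1_1$-Dependent Choice (see \S\ref{SectObstructions}).

For a countable wellorder $W$, let $=_W$ be the relation of coding the same hereditarily countable set, restricted to codes ranked by $W$. Up to a cofinal change of indices, these relations are the transfinite jumps of equality. Harrington's theorem says that they have no Borel upper bound, and it too can be proved without power sets.

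\begin{theorem}\label{TheoremTower}
The following is provable in $\atr$. For every Borel equivalence relation $E$ there is a countable wellorder $W$ such that $=_W$ is not Borel reducible to $E$.
\end{theorem}

The argument also gives a stronger form of the jump theorem in $\zfc$. A map $f$ between Polish spaces is \textit{$\omega$-universally Baire} if $f\circ\psi$ is Baire measurable for every Borel map $\psi$ from a Polish space into the domain of $f$.

\begin{theorem}\label{TheoremMeasurable}
Let $E$ be an arbitrary equivalence relation with at least two classes on a Polish space $X$. Suppose that some reduction of $E^+$ to $E$ is universally measurable or $\omega$-universally Baire. Then every Borel subset of $2^\N$ is the preimage of a single $E$-class under a continuous map. In particular, $E$ is not Borel.
\end{theorem}

The original route to the jump theorem is not available here, since the diagonalization theorem is refutable in $\zfc$ for both classes of maps (Lemma \ref{LemmaNoDiag}).

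The proofs occupy \S\ref{SectProof} and \S\ref{SectConclusion}. Think of two inequivalent points as the two positions of a switch. From a reduction of $E^+$ to $E$, we construct an operation that combines a sequence of switches into one. The combined switch is flipped when almost all of its components are flipped, and is unchanged when almost none are. Iterating this operation along a wellfounded tree makes $E$ compute iterated limits, and every Borel set is an iterated limit of clopen sets. The resulting map has large Borel rank, but it becomes continuous when restricted to a suitable set of Cohen generic points. Hence every Borel set reduces continuously to an $E$-class, and a diagonal argument finishes the proof.

Several ingredients have precedents. The plan of iterating a supposed reduction and then contradicting the Borel hierarchy theorem by Baire category is the one Louveau \cite{Lo94} used for his jump; see also Day and Marks \cite{DM18}. The use of $(\mathbb{Z}/2\mathbb{Z})^{<\N}$ to produce complicated orbit relations goes back to Solecki \cite{So95}, whose work Clemens and Coskey \cite{CC22} applied to other jump operators. The limit labellings of \S\ref{SectTrees} form a Polishable group, and Polishable subgroups of unbounded Borel rank are known from Hjorth \cite{Hj06} and Lupini \cite{Lu22}. For isomorphism of countable structures, the conclusion of Theorem \ref{TheoremMeasurable} is familiar from Ash and Knight \cite{AK90}.

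\section{Preliminaries and notation}\label{SectPrelim}
Our reference for second-order arithmetic is Simpson \cite{Si09}. The theory $\aca$ has comprehension for arithmetical formulas and induction for sets. The theory $\atr$ also allows arithmetical comprehension to be iterated along any countable wellorder. It does not have induction for $\PI^1_1$ formulas. For this reason, each induction that we carry out in $\atr$ concerns a countable family of points fixed beforehand, so that the statement being proved is arithmetical in a parameter.

We write $\Can=2^\N$, and identify $\Can^2$, $\Can^\N$, and $2^I$ (for countably infinite $I$) with $\Can$ when convenient. Addition of bits, and coordinatewise addition in $2^I$, are taken modulo $2$. The subgroup of finitely supported elements of $\Can$ is denoted by $\Fin$, and $s_0,s_1,\dots$ is a recursive enumeration of it. A continuous map between Cantor spaces is presented by specifying each output bit as a Boolean function of finitely many input bits.

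\subsection{Borel sets and functions}\label{SectCircuits}
A \textit{Borel code} is a nonempty wellfounded tree $S\subset\N^{<\N}$ in which each node is marked as a union, an intersection, or \textit{terminal}. Terminal nodes have no successors and are labelled by clopen sets. In $\atr$, every point $z$ has a unique evaluation map $e_z\colon S\to 2$, and $z$ belongs to the coded set when $e_z(\varnothing)=1$; see \cite[V.3]{Si09}.

We shall compose infinitely many Borel functions, and this is easier with the following presentation.

\begin{definition}
A \textit{circuit} with inputs in a countable set $I$ consists of a countable wellorder of \textit{gates}, a sequence $(o_m)_{m\in\N}$ of gates called \textit{outputs}, and, for each gate $\gamma$, a set $\pred(\gamma)$ of earlier gates and a set $\inp(\gamma)\subset I$. Its \textit{evaluation} at $x\in 2^I$ is the $\{0,1\}$-valued function $e_x$ on the gates such that
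\[e_x(\gamma)=1\ \leftrightarrow\ \forall\delta\in\pred(\gamma)\,\big(e_x(\delta)=0\big)\wedge\forall i\in\inp(\gamma)\,\big(x(i)=0\big).\]
The circuit \textit{computes} the function $x\mapsto (e_x(o_m))_{m\in\N}$.
\end{definition}

In $\atr$, evaluations exist and are unique. Moreover, one recursion produces the evaluations at all members of a given sequence of points.

Gates can express negations and countable unions and intersections. A Borel code is therefore turned into a circuit by listing its nodes in the Kleene--Brouwer order and using finitely many gates for each node. Conversely, unravelling the relation $\pred$ below a gate and pushing the negations down to the terminal nodes gives a Borel code. So the functions computed by circuits are those whose bits are given by a sequence of Borel codes, and these are what we call \textit{Borel functions}. Every total function with a Borel graph is of this kind, by Souslin's theorem, which is provable in $\atr$ \cite[V.3]{Si09}.

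A sum of wellorders along a wellorder is a wellorder. Hence we may place a sequence of circuits side by side, or connect the outputs of one circuit to the inputs of a later one. It follows that Borel functions are closed under countable tupling and under composition, and that the sequence of iterates of a Borel function at a point exists.

In Theorems \ref{TheoremJump} and \ref{TheoremTower} we take $E$ to be a relation on $\Can$. The general case follows by the usual transfer: embed the underlying space in $\Can$ as a Borel set, and add the complement of the image to one of the classes.

\subsection{Trees and pairs}\label{SectTrees}
A nonempty tree $T\subset\N^{<\N}$ is \textit{full} if for every $t\in T$, either $t$ is a leaf or $t\cat n\in T$ for all $n$.

\begin{definition}
A \textit{limit labelling} of a full tree $T$ is a function $d\colon T\to 2$ such that, whenever $t$ is not a leaf, $d(t\cat n)=d(t)$ for all but finitely many $n$.
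\end{definition}

The coordinates of a pair are written as superscripts, $u=(u^0,u^1)$. For $i\in 2$, we define the pair $u+i$ by $(u+i)^j=u^{i+j}$. Thus $u+1$ is $u$ with its coordinates exchanged.

\begin{lemma}\label{LemmaRecursion}
Assume $\atr$. Let $T$ be a wellfounded full tree with set of leaves $J$, let $a\in\Can^2$, and let $\Lambda\colon(\Can^2)^\N\to\Can^2$ be Borel. Then there is a Borel function $x\mapsto(H_t(x))_{t\in T}$ on $2^J$ such that
\[H_t(x)=\begin{cases} a+x(t) &\text{if $t\in J$,}\\ \Lambda\big((H_{t\cat n}(x))_{n\in\N}\big)&\text{otherwise.}\end{cases}\]
\end{lemma}
\begin{proof}
For $t\in J$, each bit of $a+x(t)$ is one of $0$, $1$, $x(t)$, $1+x(t)$. Begin with a block of gates, of order type $\omega$, computing all of these bits. After it, place one copy of a circuit for $\Lambda$ for each $t\in T\setminus J$, arranging the copies in the Kleene--Brouwer order. The gates are then wellordered.

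In the copy at $t$, replace each reference to a bit of the $n$th argument by a reference to the corresponding output gate at $t\cat n$. That gate is earlier, so we have a circuit. By uniqueness of evaluations, its evaluation at $x$, restricted to the copy at $t$, is the evaluation of the circuit for $\Lambda$ at $(H_{t\cat n}(x))_n$.
\end{proof}

\subsection{Hereditarily countable sets}\label{SectHC}
Let $W$ be a nonempty countable wellorder. A \textit{$W$-graph} is a relation $R$ on $W\times\N$ such that $(\alpha,m)\mathrel{R}(\beta,n)$ implies $\alpha<\beta$, together with a distinguished vertex. We call $\alpha$ the \textit{level} of $(\alpha,m)$. Each vertex denotes the set of all sets denoted by its $R$-predecessors. Two $W$-graphs are $=_W$-equivalent if their distinguished vertices denote the same set.

Formally, equality of denotations between vertices of two graphs $R$ and $R'$ is defined by recursion on the level of $v$:
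\[v\sim v'\ \leftrightarrow\ (\forall u\mathrel{R}v)(\exists u'\mathrel{R'}v')(u\sim u')\wedge(\forall u'\mathrel{R'}v')(\exists u\mathrel{R}v)(u\sim u').\]
This recursion is a circuit with finitely many layers of gates for each element of $W$, so $=_W$ is Borel. In $\atr$ it is an equivalence relation, and the sets denoted by vertices obey extensionality; compare \cite[VII.3]{Si09}.

\section{Obstructions}\label{SectObstructions}
We first record two limits on what a proof of the theorems can look like. Neither is used later.

The existence of evaluation maps for all Borel codes is equivalent to $\atr$, by Dzhafarov, Flood, Solomon, and Westrick \cite[Theorem 6.9]{DFSW}. In weaker theories, one follows Astor, Dzhafarov, Montalb\'an, Solomon, and Westrick \cite{ADMSW} and admits only \textit{completely determined} codes, those which have an evaluation map at every point. We do not know whether the jump theorem for these codes implies $\atr$. However, it fails in the $\omega$-model $\HYP$ of hyperarithmetical sets, which satisfies $\SIGMA^1_1$-Dependent Choice \cite[VIII.4]{Si09}.

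\begin{lemma}\label{LemmaHYP}
In $\HYP$ there is a reduction of $=^+$ to equality on $\Can$ which has a completely determined Borel code.
\end{lemma}
\begin{proof}
Towsner, Weisshaar, and Westrick \cite{TWW} proved that a subset of $\HYP$ has a completely determined Borel code in $\HYP$ if and only if it is $\Delta_1$ over $L_{\omega_1^{ck}}$. For a hyperarithmetical $u\in\Can^\N$, let $f(u)$ be the $<_L$-least $v\in L_{\omega_1^{ck}}$ with $v=^+u$, regarded as an element of $\Can$. In $\HYP$ this is a reduction. It is total and $\Sigma_1$ over $L_{\omega_1^{ck}}$, so both its graph and the set $\{(m,u):f(u)(m)=1\}$ are $\Delta_1$.
\end{proof}

The second observation is easy and may well be known.

\begin{lemma}\label{LemmaNoDiag}
Assume $\zfc$. There is a map $f\colon\Can^\N\to\Can$, both universally measurable and $\omega$-universally Baire, such that $f(u)$ depends only on the set $\{u_n:n\in\N\}$ and never belongs to it.
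\end{lemma}
\begin{proof}
Fix distinct points $r_\xi\in\Can$ for $\xi<\omega_1$, and let $f(u)$ be the first $r_\xi$ which does not occur in $u$. For each $\xi$, the restriction of $f$ to the Borel set $A_\xi=\{u:\forall n\,(u_n\neq r_\xi)\}$ is Borel.

If $\mu$ is a Borel probability measure on $\Can^\N$, then each of its marginals has only countably many atoms, so some $A_\xi$ is $\mu$-conull. If $\psi$ is a Borel map from a Polish space to $\Can^\N$, then each coordinate of $\psi$ has only countably many nonmeager fibers, so some $\psi^{-1}[A_\xi]$ is comeager. Both regularity properties follow.
\end{proof}

\section{Proof of non-reducibility}\label{SectProof}
All results of this section are proved in $\atr$.

\subsection{Switches}\label{SectSwitches}
Let $E$ be an equivalence relation on $X$. For $u,v\in X^2$, write $u\approx v$ if $u^0\mathrel{E}v^0$ and $u^1\mathrel{E}v^1$. Call $u$ \textit{split} if $u^0$ and $u^1$ are inequivalent.

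\begin{definition}\label{DefSwitch}
Let $T$ be a wellfounded full tree with set of leaves $L$. A \textit{$T$-switch} for $E$ is a map $H\colon 2^{L\times\N}\to X^2$ with the following properties.
\begin{enumerate}
\item\label{Switch1} $H(x)$ is split for every $x$.
\item\label{Switch2} Suppose that $d$ is a limit labelling of $T$ and that, for every $\ell\in L$,
\[y(\ell,n)=x(\ell,n)+d(\ell)\quad\text{for all but finitely many $n$.}\]
Then $H(y)\approx H(x)+d(\varnothing)$.
\end{enumerate}
\end{definition}

Each leaf is represented by an infinite column of bits in which finitely many errors are tolerated. This freedom will be spent in \S\ref{SectGeneric} to make $H$ continuous. We write
\[T^*=T\cup\{\ell\cat n:\ell\in L,\ n\in\N\}.\]
This is again a wellfounded full tree, and we identify its set of leaves with $L\times\N$.

\begin{lemma}\label{LemmaSwitchJump}
Let $E$ be a Borel equivalence relation on $\Can$ with at least two classes, and let $f$ be a Borel reduction of $E^+$ to $E$. Then $E$ has a Borel $T$-switch for every wellfounded full tree $T$.
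\end{lemma}
\begin{proof}
Fix a split pair $a$. The map $f$ codes countable sets of classes by classes. We first use it to code sequences.

\begin{claim}\label{ClaimSequences}
There is a Borel map $\sigma\colon\Can^\N\to\Can$ such that $\sigma(u)\mathrel{E}\sigma(v)$ if and only if $u_n\mathrel{E}v_n$ for all $n$.
\end{claim}
\begin{proof}
For $p,q\in\Can$, put
\[b(p,q)=f(p,q,q,q,\dots),\qquad \pi(p,q)=b\big(b(p,p),b(p,q)\big).\]
The class of $b(p,q)$ determines, and is determined by, the set $\{[p]_E,[q]_E\}$. As for Kuratowski's ordered pair, it follows that
\[\pi(p,q)\mathrel{E}\pi(p',q')\ \leftrightarrow\ p\mathrel{E}p'\wedge q\mathrel{E}q'.\]

Let $c_0=\pi(a^0,a^0)$ and $c_{n+1}=\pi(a^1,c_n)$. By \S\ref{SectCircuits}, this sequence exists, and so does the set $\{(m,n):c_m\mathrel{E}c_n\}$. Suppose that $c_m\mathrel{E}c_n$ for some $m<n$, and take $m$ least. If $m=0$, then $a^0\mathrel{E}a^1$. If $m>0$, then $c_{m-1}\mathrel{E}c_{n-1}$. Both are impossible, so the points $c_n$ are pairwise inequivalent.

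Now set $\sigma(u)=f\big((\pi(c_n,u_n))_{n\in\N}\big)$. We have $\pi(c_m,u_m)\mathrel{E}\pi(c_n,v_n)$ exactly when $m=n$ and $u_n\mathrel{E}v_n$, so $\sigma$ is as required.
\end{proof}

For a sequence $u=(u_n)_n$ of pairs, define the pair $\Lambda(u)$ by
\begin{equation}\label{eqLambda}
\Lambda(u)^j=f\Big(\Big(\sigma\big((u_n^{\,j+s_k(n)})_{n\in\N}\big)\Big)_{k\in\N}\Big),\qquad j\in 2.
\end{equation}
In words, $\Lambda(u)^j$ codes the set of all ways of choosing one coordinate from each $u_n$ so that the $j$th coordinate is chosen almost always. The map $\Lambda$ is Borel.

\begin{claim}\label{ClaimLimit}
Let $u$ and $v$ be sequences of pairs.
\begin{enumerate}
\item\label{Limit1} If every $u_n$ is split, then $\Lambda(u)$ is split.
\item\label{Limit2} If $r\in\Can$ is eventually equal to $i$ and $v_n\approx u_n+r(n)$ for all $n$, then $\Lambda(v)\approx\Lambda(u)+i$.
\end{enumerate}
\end{claim}
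\begin{proof}
For \eqref{Limit1}, suppose $\Lambda(u)^0\mathrel{E}\Lambda(u)^1$. Since $f$ is a reduction, there is $s\in\Fin$ with
\[\sigma\big((u_n^0)_n\big)\mathrel{E}\sigma\big((u_n^{1+s(n)})_n\big).\]
By Claim \ref{ClaimSequences}, $u_n^0\mathrel{E}u_n^1$ for every $n$ outside the support of $s$.

For \eqref{Limit2}, define $s^*\in\Fin$ by $s^*(n)=r(n)+i$. For all $j\in2$ and $s\in\Fin$, Claim \ref{ClaimSequences} gives
\[\sigma\big((v_n^{\,j+s(n)})_n\big)\mathrel{E}\sigma\big((u_n^{\,i+j+(s+s^*)(n)})_n\big).\]
The map $s\mapsto s+s^*$ permutes $\Fin$. Hence the sequences to which $f$ is applied in the definitions of $\Lambda(v)^j$ and $\Lambda(u)^{i+j}$ list the same classes, and $\Lambda(v)^j\mathrel{E}\Lambda(u)^{i+j}$.
\end{proof}

Apply Lemma \ref{LemmaRecursion} to $T^*$, $a$, and $\Lambda$, and let $H=H_\varnothing$. Fix $x$, $y$, and $d$ as in Definition \ref{DefSwitch}\eqref{Switch2}. Setting $d(\ell\cat n)=x(\ell,n)+y(\ell,n)$ extends $d$ to a limit labelling of $T^*$. Consider
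\[G=\big\{t\in T^*: H_t(x)\text{ is split and }H_t(y)\approx H_t(x)+d(t)\big\}.\]
This set exists, because its definition requires evaluating the code of $E$ only at a given sequence of pairs. It contains every leaf $t$ of $T^*$, as $H_t(x)=a+x(t)$ and $H_t(y)=a+y(t)$. By Claim \ref{ClaimLimit}, it contains any other node all of whose immediate successors it contains. Since $T^*$ is wellfounded, $\varnothing\in G$. This proves property \eqref{Switch2}, and taking $y=x$ and $d=0$ proves property \eqref{Switch1}.
\end{proof}

For the relations $=_W$ no hypothesis is needed, since we can form sets and sequences directly.

\begin{lemma}\label{LemmaSwitchTower}
For every wellfounded full tree $T$ there is a countable wellorder $W$ such that $=_W$ has a continuous $T$-switch.
\end{lemma}
\begin{proof}
Given $x\in 2^{L\times\N}$, we describe a graph with vertices denoting sets $h^j_t(x)$, for $t\in T^*$ and $j\in 2$. If $t$ is a leaf of $T^*$, then $h^j_t(x)$ is the von Neumann numeral $j+x(t)\in\{0,1\}$. Otherwise,
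\begin{equation}\label{eqSets}
h_t^j(x)=\Big\{\big(h_{t\cat n}^{\,j+s(n)}(x)\big)_{n\in\N}:s\in\Fin\Big\},
\end{equation}
where a sequence is a set of Kuratowski pairs.

Let $W$ consist of $\omega$ followed by four consecutive levels for each $t\in T^*$, these blocks being arranged in the Kleene--Brouwer order. The first $\omega$ levels carry vertices for the numerals $n$ and the singletons $\{n\}$. For a leaf $t$, the block at $t$ carries vertices for $h_t^0(x)$ and $h_t^1(x)$. For any other $t$, its four levels carry vertices for, respectively,
\[\big\{n,h^j_{t\cat n}(x)\big\},\qquad\big\{\{n\},\{n,h^j_{t\cat n}(x)\}\big\},\qquad\big(h_{t\cat n}^{\,j+s(n)}(x)\big)_{n\in\N},\qquad h_t^j(x).\]
These vertices are indexed by $(n,j)$, $(n,j)$, $(s,j)$, and $j$, and their predecessors are read off from the displayed expressions and \eqref{eqSets}. Unused vertices are isolated. The only edges which depend on $x$ are those from the vertex for $0$ to the vertex for $h_t^j(x)$ with $t$ a leaf. Such an edge is present when $j+x(t)=1$.

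Let $H(x)^j$ be this graph with the vertex for $h^j_\varnothing(x)$ distinguished. Then $H$ is continuous. Equation \eqref{eqSets} is \eqref{eqLambda} with the formation of sets and sequences in place of $f$ and $\sigma$. By extensionality, the proof of Claim \ref{ClaimLimit} applies to it, with equality in place of $E$. The induction concluding the proof of Lemma \ref{LemmaSwitchJump} now shows that $H$ is a $T$-switch. For fixed $x$, $y$, and $d$, that induction is arithmetical in the relations $\sim$ of \S\ref{SectHC} between the graphs involved.
\end{proof}

\subsection{Borel sets as iterated limits}\label{SectLimits}
The next lemma is a version of the classical fact that Borel sets are generated from clopen sets by pointwise limits. We give an explicit construction, which avoids induction on codes.

\begin{lemma}\label{LemmaLimits}
Let $B\subset\Can$ be Borel. There are a wellfounded full tree $T_B$, with an infinite set of leaves $L$, and a continuous map $g\colon\Can\to 2^L$ with the following property. For every $z\in\Can$, $g(z)$ extends to a limit labelling $d_z$ of $T_B$ such that
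\[d_z(\varnothing)=1\leftrightarrow z\in B.\]
\end{lemma}
\begin{proof}
Let $S$ be a Borel code for $B$ whose root is not terminal. For $t\in\N^{<\N}$, consider the finite tree
\[S_t=\big\{s\in S:|s|\leq|t|\wedge\forall i<|s|\,\big(s(i)\leq t(i)\big)\big\}.\]
Call $t$ \textit{active} if $S_t$ contains a nonterminal node of $S$ of length $|t|$. The empty sequence is active, and initial segments of active sequences are active. Therefore
\[T_B=\{\varnothing\}\cup\{t\cat n: t\text{ is active},\ n\in\N\}\]
is a full tree whose non-leaves are exactly the active sequences.

If $p$ were an infinite branch of $T_B$, then $\{s\in S:\forall i<|s|\,(s(i)\leq p(i))\}$ would be an infinite, finitely branching subtree of $S$. By K\"onig's lemma, which is provable in $\aca$, this is impossible. So $T_B$ is wellfounded. There is a leaf extending each sequence of length one, so $L$ is infinite.

Fix $z$, with evaluation map $e_z\colon S\to2$. For $t\in T_B$, define $v_t\colon S_t\to 2$ as follows. If $s$ is terminal or $|s|=|t|$, let $v_t(s)=e_z(s)$. Otherwise, let $v_t(s)$ be the maximum or the minimum of $v_t$ over the immediate successors of $s$ in $S_t$, according as $s$ is a union or an intersection. Here $\max\varnothing=0$ and $\min\varnothing=1$. Put
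\[d_z(t)=v_t(\varnothing).\]
Clearly $d_z(\varnothing)=e_z(\varnothing)$.

We check that $d_z$ is a limit labelling. Let $t$ be active. The nodes of $S_{t\cat n}$ of length at most $|t|$ are those of $S_t$. If $s\in S_t$ is nonterminal and has length $|t|$, then $v_{t\cat n}(s)$ is the maximum or the minimum of
\[\{e_z(s\cat k):k\leq n,\ s\cat k\in S\},\]
and this equals $e_z(s)$ for all large $n$. There are only finitely many such $s$. So for all large $n$, the functions $v_{t\cat n}$ and $v_t$ agree on the nodes of $S_t$ which are terminal or have length $|t|$. They then agree on all of $S_t$, and $d_z(t\cat n)=d_z(t)$.

Finally, let $t\in L$. Every node of $S_t$ of length $|t|$ is terminal. Hence $d_z(t)$ is an explicit Boolean function of the membership of $z$ in the finitely many clopen sets labelling the terminal nodes of $S_t$. Thus $g(z)=d_z\res L$ is continuous.
\end{proof}

\subsection{Generic translates}\label{SectGeneric}
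From now on we identify the set of leaves of $T_B$ with $\N$, so that a $T_B$-switch is defined on $2^{\N\times\N}$. Given numbers $N_0<N_1<\cdots$ and $w\in\Can$, define $q_w\in2^{\N\times\N}$ by
\begin{equation}\label{eqTranslate}
q_w(k,n)=\begin{cases}w(k)&\text{if }n\geq N_k,\\0&\text{otherwise.}\end{cases}
\end{equation}
The map $w\mapsto q_w$ is continuous. We shall find $x$ such that all of the points $x+q_w$ are generic.

A \textit{condition} is a finite partial function from $\N\times\N$ to $2$. A set of conditions is \textit{open} if it is closed under extension, and \textit{dense} if every condition has an extension in it. A point \textit{meets} a set of conditions if it extends one of them.

\begin{lemma}\label{LemmaCube}
Let $(D_m)_{m\in\N}$ be a sequence of dense open sets of conditions. There are $x\in 2^{\N\times\N}$ and $N_0<N_1<\cdots$ such that, for all $w\in\Can$ and $m\in\N$, the condition
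\[(x+q_w)\res(N_{m+1}\times N_{m+1})\]
belongs to $D_m$ and depends only on $w\res(m+1)$.
\end{lemma}
\begin{proof}
Let $N_0=0$. Suppose that $N_0,\dots,N_m$ and $x\res(N_m\times N_m)$ have been defined. For $\tau\in 2^{m+1}$, let $q_\tau(k,n)=\tau(k)$ if $k\leq m$ and $n\geq N_k$, and let $q_\tau(k,n)=0$ otherwise. If $p$ is a condition, let $p+q_\tau$ be the sum computed on the domain of $p$.

Each of the finitely many sets $\{p:p+q_\tau\in D_m\}$ is dense and open. So some extension of $x\res(N_m\times N_m)$ lies in all of them and has as its domain a square $N_{m+1}\times N_{m+1}$ with $N_{m+1}>N_m$. Let $x$ extend the first such condition. This construction is recursive in the sequence $(D_m)_m$.

If $w$ extends $\tau\in2^{m+1}$, then $q_w$ and $q_\tau$ agree on $N_{m+1}\times N_{m+1}$, because $N_k\geq N_{m+1}$ for $k>m$. Both assertions follow.
\end{proof}

\begin{lemma}\label{LemmaContinuous}
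For every Borel function $H\colon2^{\N\times\N}\to\Can^2$ there are $x$ and $N_0<N_1<\cdots$ such that $w\mapsto H(x+q_w)$ is continuous.
\end{lemma}
\begin{proof}
Fix a circuit for $H$. We define Cohen forcing for its gates by arithmetical transfinite recursion:
\begin{align*}
Q_\gamma&=\big\{p:\exists i\in\inp(\gamma)\,(p(i)=1)\big\}\cup\bigcup_{\delta\in\pred(\gamma)}P_\delta,\\
P_\gamma&=\big\{p:\text{no condition $p'\supseteq p$ belongs to }Q_\gamma\big\}.
\end{align*}
Both sets are open, their union is dense, and no point meets both.

Suppose that $y$ meets $P_\gamma\cup Q_\gamma$ for every gate $\gamma$. We claim that
\begin{equation}\label{eqForcing}
e_y(\gamma)=1\leftrightarrow y\text{ meets }P_\gamma.
\end{equation}
Indeed, if \eqref{eqForcing} holds for the gates before $\gamma$, then $e_y(\gamma)=0$ if and only if $y$ meets $Q_\gamma$, and this happens if and only if $y$ does not meet $P_\gamma$. For fixed $y$ the statement is arithmetical in $y$, $e_y$, and the sets $P_\gamma$, so \eqref{eqForcing} follows by transfinite induction.

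List the gates as $\gamma_0,\gamma_1,\dots$, allowing repetitions, and apply Lemma \ref{LemmaCube} to the sets $D_m=P_{\gamma_m}\cup Q_{\gamma_m}$. Every point $x+q_w$ meets all of them. By \eqref{eqForcing},
\[e_{x+q_w}(\gamma_m)=1\ \leftrightarrow\ (x+q_w)\res(N_{m+1}\times N_{m+1})\in P_{\gamma_m}.\]
The right-hand side is an explicit function of $w\res(m+1)$. Applied to the output gates, this shows that $w\mapsto H(x+q_w)$ is continuous.
\end{proof}

\subsection{The diagonal argument}\label{SectDiagonal}
We say that $E$ \textit{captures} a set $B\subset\Can$ if $B$ is the preimage of one $E$-class under a continuous map on $\Can$.

\begin{lemma}\label{LemmaCapture}
Let $B\subset\Can$ be Borel, and let $H$ be a $T_B$-switch for $E$. Suppose that $w\mapsto H(x+q_w)$ is continuous for some $x$ and $N_0<N_1<\cdots$. Then $E$ captures $B$.
\end{lemma}
\begin{proof}
Take $g$ and $d_z$ from Lemma \ref{LemmaLimits}, and define the continuous map
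\[\varphi(z)=H(x+q_{g(z)})^0.\]
For each leaf $k$ and all $n\geq N_k$, we have $(x+q_{g(z)})(k,n)=x(k,n)+d_z(k)$. By Definition \ref{DefSwitch}\eqref{Switch2},
\[\varphi(z)\mathrel{E}H(x)^{d_z(\varnothing)}.\]
Since $H(x)$ is split, $\varphi(z)\mathrel{E}H(x)^1$ holds if and only if $d_z(\varnothing)=1$, that is, if and only if $z\in B$.
\end{proof}

\begin{lemma}\label{LemmaDiagonal}
For every Borel equivalence relation $E$ on $\Can$ there is a Borel set which $E$ does not capture.
\end{lemma}
\begin{proof}
This is the usual proof of the Borel hierarchy theorem. For $\theta\subset 2^{<\N}\times\N$ and $z\in\Can$, define $\theta[z]\in\Can$ by
\[\theta[z](m)=1\leftrightarrow\exists k\,\big((z\res k,m)\in\theta\big).\]
Every continuous map from $\Can$ to $\Can$ has the form $z\mapsto\theta[z]$. Fix a recursive homeomorphism $z\mapsto(c_z,\theta_z)$ from $\Can$ onto $\Can\times\mathcal{P}(2^{<\N}\times\N)$. Each bit of $\theta_z[z]$ is given by an open condition on $z$, so
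\[B=\big\{z:\neg\,(\theta_z[z]\mathrel{E}c_z)\big\}\]
is Borel. Given a continuous $\varphi$ and a point $c$, choose $z$ such that $c_z=c$ and $\theta_z$ represents $\varphi$. Then $z\in B$ if and only if $\varphi(z)\notin[c]_E$. Hence $B\neq\varphi^{-1}\big[[c]_E\big]$.
\end{proof}

\begin{lemma}\label{LemmaNoSwitch}
For every Borel equivalence relation $E$ on $\Can$ there is a wellfounded full tree $T$ such that $E$ has no Borel $T$-switch.
\end{lemma}
\begin{proof}
Take $B$ from Lemma \ref{LemmaDiagonal}, and let $T=T_B$. By Lemma \ref{LemmaContinuous}, a Borel $T$-switch would satisfy the hypothesis of Lemma \ref{LemmaCapture}, and then $E$ would capture $B$.
\end{proof}

\section{Conclusions}\label{SectConclusion}
Theorem \ref{TheoremJump} is immediate from Lemmas \ref{LemmaSwitchJump} and \ref{LemmaNoSwitch}.

For Theorem \ref{TheoremTower}, let $E$ be Borel. Take $T$ from Lemma \ref{LemmaNoSwitch}, and then take a wellorder $W$ and a continuous $T$-switch $H$ for $=_W$ from Lemma \ref{LemmaSwitchTower}. If $r$ were a Borel reduction of $=_W$ to $E$, then $x\mapsto\big(r(H(x)^0),r(H(x)^1)\big)$ would be a Borel $T$-switch for $E$, contrary to the choice of $T$.

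We now work in $\zfc$. To prove Theorem \ref{TheoremMeasurable}, we need the counterpart of Lemma \ref{LemmaCube} for the Haar probability measure $\lambda$ on $2^{\N\times\N}$.

\begin{lemma}\label{LemmaCubeMeasure}
Let $K\subset 2^{\N\times\N}$ be compact with $\lambda(K)>0$. There are $x$ and $N_0<N_1<\cdots$ such that $x+q_w\in K$ for all $w\in\Can$.
\end{lemma}
\begin{proof}
Let $r_{k,N}$ be the characteristic function of $\{k\}\times[N,\infty)$. For fixed $k$, it tends to $0$ as $N\to\infty$. Since translation is continuous in measure, $\lambda(A\cap(A+r_{k,N}))\to\lambda(A)$ for every measurable $A$. So we can choose $N_0<N_1<\cdots$ such that all of the compact sets
\[K_0=K,\qquad K_{k+1}=K_k\cap(K_k+r_{k,N_k})\]
have positive measure. Take $x\in\bigcap_kK_k$.

If $y\in K_{k+1}$, then both $y$ and $y+r_{k,N_k}$ lie in $K_k$. Descending from $K_m$ to $K_0$, we obtain
\[x+\sum_{k<m}w(k)\,r_{k,N_k}\in K\]
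for all $w$ and $m$. These points converge to $x+q_w$, and $K$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremMeasurable}]
Let $f$ be the reduction, and let $\Gamma$ be whichever of the two classes of maps $f$ is assumed to belong to. Then $\Gamma$ contains the Borel maps and is closed under countable tupling. It is also closed under composition. For universally measurable maps this is standard. If $f_1$ and $f_2$ are $\omega$-universally Baire and $\psi$ is Borel, then $f_2\circ\psi$ agrees on a comeager set with a Borel map $\psi'$. On that set $f_1\circ f_2\circ\psi$ agrees with $f_1\circ\psi'$, which is Baire measurable.

Let $B\subset\Can$ be Borel. Carry out the construction of Lemma \ref{LemmaSwitchJump} for $T_B$, with $X$ in place of $\Can$, defining the maps $H_t$ by ordinary recursion on $T_B^*$. The verification that $H=H_\varnothing$ is a $T_B$-switch used the Borel code of $E$ only to justify instances of comprehension, so it remains valid. The maps $b$, $\pi$, $\sigma$, and $\Lambda$ are built from $f$, projections, and constants by composition and countable tupling. They therefore belong to $\Gamma$, and by induction so does every $H_t$.

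If $H$ is universally measurable, then by Lusin's theorem \cite[17.12]{Ke95} its restriction to some compact set of positive $\lambda$-measure is continuous, and we apply Lemma \ref{LemmaCubeMeasure} to that set. If $H$ is $\omega$-universally Baire, then its restriction to $\bigcap_mU_m$ is continuous for some dense open sets $U_m$ \cite[8.38]{Ke95}. In this case we apply Lemma \ref{LemmaCube}, letting $D_m$ consist of the conditions all of whose total extensions lie in $U_m$.

Either way, $w\mapsto H(x+q_w)$ is continuous for suitable $x$ and $(N_k)_k$. The proof of Lemma \ref{LemmaCapture} makes no definability assumptions, so $E$ captures $B$. Since the Borel hierarchy is proper, there is no countable $\alpha$ such that all $E$-classes are $\PI^0_\alpha$. In particular, $E$ is not Borel.
\end{proof}

Thus the jump theorem holds for every equivalence relation with at least two classes whose classes are Borel of bounded rank. The bound cannot be dropped: isomorphism of countable graphs has Borel classes, and its jump is Borel reducible to it.

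The proof of Theorem \ref{TheoremJump} also locates the points at which a Borel map fails to be a reduction. Let $\HYP(Z)$ be the collection of reals hyperarithmetical in $Z$.

\begin{theorem}\label{TheoremWitness}
Let $E$ be a $\Delta^1_1(Z)$ equivalence relation on $\Can$ with two inequivalent points in $\HYP(Z)$, and let $f\colon\Can^\N\to\Can$ be $\Delta^1_1(Z)$. Then there are sequences $u,v\in\HYP(Z)$ for which the equivalence
\[u\mathrel{E^+}v\leftrightarrow f(u)\mathrel{E}f(v)\]
is false.
\end{theorem}
\begin{proof}
By the Souslin--Kleene theorem, $E$ and $f$ are given by circuits in $\HYP(Z)$ whose gates are truly wellordered. The $\omega$-model $\HYP(Z)$ satisfies $\aca$ and is closed under arithmetical recursion along each true wellorder that it contains. In particular, it evaluates these circuits correctly. If there were no such $u$ and $v$, then $\HYP(Z)$ would satisfy that $f$ is a reduction of $E^+$ to $E$.

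Once the circuits are given, the proof of Theorem \ref{TheoremJump} uses only $\aca$ and arithmetical recursion along the circuits and codes constructed in it. These arise from the given ones by unravelling, by the passage from a code to the tree $T_B$, and by sums along $\omega$ or along Kleene--Brouwer orders. Each of these operations preserves true wellfoundedness. The proof can therefore be carried out in $\HYP(Z)$, which gives a contradiction.
\end{proof}

\end{document}
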